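\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=430pt,top=80pt]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Div}{div}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dxt}{\,\mathrm{d}x\,\mathrm{d}t}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equivalence of weak and variational
solutions to the total variation flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kinnunen and Scheven that weak and
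variational solutions to the total variation flow with time-dependent
boundary values coincide. The quadratic terms in the variational inequality
cancel, so that the Hahn--Banach theorem applies to it directly in the
space-time cylinder. One application yields the vector field, its normal
trace and the initial condition.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy--Dirichlet problem for the total variation flow,
\begin{equation}\label{CD}
  \begin{cases}
    \partial_tu-\Div\Big(\dfrac{Du}{|Du|}\Big)=0
       &\text{in }\Omega_T=\Omega\times(0,T),\\[1ex]
    u=u_o&\text{on the parabolic boundary of }\Omega_T,
  \end{cases}
\end{equation}
over a bounded Lipschitz domain $\Omega\subset\R^n$. The gradient of a solution
is only a measure, and it may vanish, so the equation has to be interpreted.
In a \emph{weak solution}, the quotient $Du/|Du|$ is replaced by a bounded
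vector field $z$, which is tied to $Du$ by the pairing of
Anzellotti~\cite{Anz}. This theory is due to Andreu, Ballester, Caselles and
Maz\'on, see \cite{ABCM,ACM}. A \emph{variational solution} is defined by an
inequality in which no vector field occurs. This idea comes from Lichnewsky
and Temam~\cite{LT}, and B\"ogelein, Duzaar and Scheven~\cite{BDS} developed it
for the total variation flow with time-dependent boundary values.

Kinnunen and Scheven \cite[Thm.~5.1]{KS} proved that the two definitions agree
for functions with $\partial_tu\in L^2(\Omega_T)$. The difficulty is to
construct $z$ for a variational solution. They first recover the initial
values and localize the inequality to time slices. On each slice they prove a
duality formula by minimizing area-type functionals and passing to the limit.
Finally, they use the Hahn--Banach theorem to replace the resulting family of
vector fields by one that is measurable in time. G\'orny and Maz\'on \cite{GM}
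characterized the subdifferential of general linear growth functionals by
Fenchel--Rockafellar duality; see also Beck and Schmidt \cite{BS} for duality
in stationary problems. Such results concern one time slice, so they address
the middle step only. Elenius \cite{El} extended the equivalence to general
integrands and to solutions without a time derivative. For the total
variation, his argument combines approximation by differentiable integrands, a
stability theorem and a comparison principle.

We prove the theorem of Kinnunen and Scheven, stated as
Theorem~\ref{thm:main} below, under the same hypotheses and without solving
any auxiliary problem. The starting point is that the variational inequality
only appears to be quadratic in the comparison function $v$. For smooth $v$,
with no condition on its boundary values, it reads
\[
  m\le \ell(v)+\|\nabla v\|_{L^1(\Omega_T)}
       +\|u_o-v\|_{L^1(\partial\Omega\times(0,T))},
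\]
where $m$ is a number and $\ell$ is linear. The Hahn--Banach theorem replaces
the two norms by integrals against bounded functions, and these functions are
$z$ and its normal trace. There is no need to localize the inequality in time,
to regularize the functional or to make a measurable selection. Apart from
the Hahn--Banach theorem we use only textbook facts on traces and on smooth
approximation, and no result of \cite{KS}.

The tools themselves are old. Constructing calibrations by the Hahn--Banach
theorem is classical, see Federer \cite{Fed}, and space-time duality for
gradient flows goes back to Brezis and Ekeland \cite{BE}. Our
Lemma~\ref{lem:duality} is an instance of Fenchel--Rockafellar duality
\cite[Ch.~III]{ET}. We prove it with the auxiliary sublinear functional
familiar from the Mazur--Orlicz theorem, see \cite{Sim}. Comparison functions
that jump at the lateral boundary, as well as the Hahn--Banach theorem in
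$L^1(\Omega_T,\R^n)$, already occur in \cite{KS}. Our contribution is the
observation that this last step, applied to the variational inequality itself,
makes the preceding steps unnecessary.

\section{Preliminaries}

\subsection{Functions of bounded variation}

We fix bounded Lipschitz domains $\Omega\Subset\Omega^*\subset\R^n$ and $T>0$.
We write $S_T=\partial\Omega\times(0,T)$, $\nu$ for the outer unit normal of
$\Omega$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. A function in
$\BV(\Omega)$ and its trace in $L^1(\partial\Omega)$ are denoted by the same
letter. As in \cite{KS}, the data satisfy
\begin{equation}\label{data}
  u_o\in L^1(0,T;W^{1,1}(\Omega))\cap C^0([0,T];L^2(\Omega)),
\end{equation}
and we regard $u_o$ as extended to an element of
$L^1(0,T;W^{1,1}(\Omega^*))$. The choice of extension is irrelevant, since only
$u_o(0)$ and the trace $g\in L^1(S_T)$ of $u_o$ will matter.

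Let $t$ be such that $u_o(t)\in W^{1,1}(\Omega^*)$. The class
$\BV_{u_o(t)}(\Omega)$ consists of the functions in $\BV(\Omega^*)$ that equal
$u_o(t)$ a.e.\ outside $\Omega$. By \cite[Cor.~3.89]{AFP}, every
$v\in\BV(\Omega)$ belongs to this class once it is extended by $u_o(t)$, and
the part of its derivative on $\partial\Omega$ is
$(g(t)-v)\nu\,\mathcal H^{n-1}$. We identify $v$ with this extension. Its total
variation on $\overline\Omega$ is then
\begin{equation}\label{energy}
  E_t(v):=\|Dv\|(\overline\Omega)
  =\|Dv\|(\Omega)+\int_{\partial\Omega}|g(t)-v|\dH .
\end{equation}

For every $v\in\BV(\Omega)\cap L^2(\Omega)$ there are
$v_i\in W^{1,1}(\Omega)\cap L^2(\Omega)$ such that
\begin{equation}\label{approx}
  v_i\to v\ \text{in }L^2(\Omega),\qquad
  \int_\Omega|\nabla v_i|\dx\to\|Dv\|(\Omega),\qquad
  v_i\to v\ \text{in }L^1(\partial\Omega).
\end{equation}
The first two properties are the usual smooth approximation in $\BV$
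\cite[Thm.~B.3]{ACM}, and they imply the third by \cite[Thm.~3.88]{AFP}.

\subsection{Parabolic function spaces}

The class $L^1_{w*}(0,T;\BV_{u_o}(\Omega))$ consists of the maps
$t\mapsto v(t)\in\BV_{u_o(t)}(\Omega)$ that are weakly$*$ measurable and have
integrable $\BV(\Omega^*)$-norm. Weak$*$ measurability means that the integrals
of continuous functions vanishing on $\partial\Omega^*$ against $v(t)\dx$ and
$Dv(t)$ are measurable in $t$. For such a map,
\[
  t\mapsto E_t(v(t))
  =\|Dv(t)\|(\Omega^*)-\int_{\Omega^*\setminus\Omega}|\nabla u_o(t)|\dx
\]
is integrable, because $\|Dv(t)\|(\Omega^*)$ is a supremum of countably many
such integrals. We abbreviate
\[
  \V=\big\{v\in L^1_{w*}(0,T;\BV_{u_o}(\Omega))\cap C^0([0,T];L^2(\Omega)):
  \partial_tv\in L^2(\Omega_T)\big\}.
\]
The time derivative is required only in $\Omega_T$. Hence, by the description
of the extension above, every $v\in C^\infty(\R^{n+1})$, restricted to
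$\Omega_T$ and extended by $u_o$, belongs to $\V$, and
\begin{equation}\label{smooth}
  \int_0^TE_t(v(t))\dt=\iint_{\Omega_T}|\nabla v|\dxt+\iint_{S_T}|g-v|\dH\dt .
\end{equation}

\section{Weak solutions and the Anzellotti pairing}

Let $z\in L^\infty(\Omega,\R^n)$ with $\Div z\in L^2(\Omega)$. By
\cite[Prop.~C.4]{ACM}, $z$ has a normal trace
$[z,\nu]\in L^\infty(\partial\Omega)$, bounded by $\|z\|_{L^\infty}$, such that
\begin{equation}\label{green}
  \int_\Omega(w\Div z+z\cdot\nabla w)\dx=\int_{\partial\Omega}[z,\nu]\,w\dH
  \quad\text{for all }w\in W^{1,1}(\Omega)\cap L^2(\Omega).
\end{equation}
For $v\in\BV_{u_o(t)}(\Omega)\cap L^2(\Omega)$, the pairing used in \cite{KS} is
the distribution on $\Omega^*$ given by
\[
  (z,Dv)_{u_o}(\varphi)=-\int_\Omega v\,(\varphi\Div z+z\cdot\nabla\varphi)\dx
  +\int_{\partial\Omega}[z,\nu]\,g(t)\,\varphi\dH .
\]
It is supported in $\overline\Omega$. We only need its total mass, which is its
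value at any test function equal to one near $\overline\Omega$:
\begin{equation}\label{mass}
  (z,Dv)_{u_o}(\overline\Omega)
  =-\int_\Omega v\Div z\dx+\int_{\partial\Omega}[z,\nu]\,g(t)\dH .
\end{equation}
The following bound is well known, cf.\ \cite{Anz,KS}. We include the proof.

\begin{lemma}\label{lem:bound}
If $\|z\|_{L^\infty}\le1$ and $\Div z\in L^2(\Omega)$, then
$(z,Dv)_{u_o}(\overline\Omega)\le E_t(v)$ for all
$v\in\BV_{u_o(t)}(\Omega)\cap L^2(\Omega)$.
\end{lemma}

\begin{proof}
For the functions $v_i$ in \eqref{approx}, formulae \eqref{mass} and
\eqref{green} give
\[
  (z,Dv_i)_{u_o}(\overline\Omega)
  =\int_\Omega z\cdot\nabla v_i\dx
   +\int_{\partial\Omega}[z,\nu]\,(g(t)-v_i)\dH\le E_t(v_i).
\]
By \eqref{approx}, the left-hand side tends to $(z,Dv)_{u_o}(\overline\Omega)$
and the right-hand side to $E_t(v)$.
\end{proof}

\begin{definition}[Weak solution]\label{def:weak}
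A function $u\in\V$ is a weak solution of \eqref{CD} if $u(0)=u_o(0)$ and there
is $z\in L^\infty(\Omega_T,\R^n)$, with $\|z\|_{L^\infty}\le1$ and
$\Div z=\partial_tu$ as distributions in $\Omega_T$, such that
\begin{equation}\label{weak}
  E_t(u(t))+\int_\Omega\partial_tu(t)\,(u(t)-v)\dx
  =(z(t),Dv)_{u_o}(\overline\Omega)
\end{equation}
for a.e.\ $t\in(0,T)$ and all $v\in\BV_{u_o(t)}(\Omega)\cap L^2(\Omega)$.
\end{definition}

Here $\Div z(t)=\partial_tu(t)$ for a.e.\ $t$, so the pairing is defined. By
\eqref{mass}, the terms containing $v$ on the two sides of \eqref{weak} are
equal. Thus \eqref{weak} holds for all $v$ as soon as it holds for $v=u(t)$.

\section{Variational solutions}

\begin{definition}[Variational solution]\label{def:var}
A function $u\in L^1_{w*}(0,T;\BV_{u_o}(\Omega))\cap C^0([0,T];L^2(\Omega))$ is a
variational solution of \eqref{CD} if, for all $v\in\V$,
\begin{equation}\label{var}
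\begin{aligned}
  \int_0^TE_t(u(t))\dt
  &\le\iint_{\Omega_T}\partial_tv\,(v-u)\dxt+\int_0^TE_t(v(t))\dt\\
  &\quad-\tfrac12\|v(T)-u(T)\|_2^2+\tfrac12\|v(0)-u_o(0)\|_2^2 .
\end{aligned}
\end{equation}
\end{definition}

Expand the two squares and use
$\iint_{\Omega_T}v\,\partial_tv\dxt=\frac12\|v(T)\|_2^2-\frac12\|v(0)\|_2^2$.
All terms that are quadratic in $v$ cancel, and \eqref{var} becomes
\begin{equation}\label{affine}
  m\le\ell(v)+\int_0^TE_t(v(t))\dt,
\end{equation}
where the number $m$ and the linear expression $\ell$ are
\begin{align*}
  m&=\int_0^TE_t(u(t))\dt+\tfrac12\|u(T)\|_2^2-\tfrac12\|u_o(0)\|_2^2,\\
  \ell(v)&=\int_\Omega\big(u(T)v(T)-u_o(0)v(0)\big)\dx
           -\iint_{\Omega_T}u\,\partial_tv\dxt .
\end{align*}
If $\partial_tu\in L^2(\Omega_T)$, integration by parts in time shows that
\begin{equation}\label{ell}
  \ell(v)=\iint_{\Omega_T}v\,\partial_tu\dxt
          +\int_\Omega\big(u(0)-u_o(0)\big)v(0)\dx ,
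\end{equation}
and if in addition $u(0)=u_o(0)$, that
\begin{equation}\label{m}
  m=\int_0^TE_t(u(t))\dt+\iint_{\Omega_T}u\,\partial_tu\dxt .
\end{equation}

\section{Equivalence of the two definitions}

\begin{theorem}[Kinnunen and Scheven]\label{thm:main}
Assume \eqref{data}, and let
$u\in L^1_{w*}(0,T;\BV_{u_o}(\Omega))\cap C^0([0,T];L^2(\Omega))$ satisfy
$\partial_tu\in L^2(\Omega_T)$. Then $u$ solves \eqref{CD} in the sense of
Definition~\ref{def:var} if and only if it does so in the sense of
Definition~\ref{def:weak}.
\end{theorem}

Subsection~\ref{sec:easy} contains the easy implication, for which we argue as
in \cite{KS}. The converse is proved in Subsection~\ref{sec:hard} by means of
the lemma in Subsection~\ref{sec:duality}.

\subsection{From weak to variational solutions}\label{sec:easy}

Let $u$ be a weak solution and $v\in\V$. By \eqref{weak} and
Lemma~\ref{lem:bound},
\[
  E_t(u(t))+\int_\Omega u(t)\,\partial_tu(t)\dx
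  \le\int_\Omega v(t)\,\partial_tu(t)\dx+E_t(v(t))
\]
for a.e.\ $t$. We integrate over $(0,T)$. Since $u(0)=u_o(0)$, formulae
\eqref{ell} and \eqref{m} identify the result with \eqref{affine}. Hence $u$ is
a variational solution.

\subsection{A duality lemma in the cylinder}\label{sec:duality}

\begin{lemma}\label{lem:duality}
Let $g\in L^1(S_T)$, $m\in\R$, and let $\ell\colon C^\infty(\R^{n+1})\to\R$ be
linear. Assume that
\begin{equation}\label{hyp}
  m\le\ell(v)+\iint_{\Omega_T}|\nabla v|\dxt+\iint_{S_T}|g-v|\dH\dt
\end{equation}
for all $v\in C^\infty(\R^{n+1})$. Then there are $z\in L^\infty(\Omega_T,\R^n)$
and $\sigma\in L^\infty(S_T)$, with $|z|\le1$ and $|\sigma|\le1$ a.e., such that
\begin{equation}\label{dual1}
  \ell(v)+\iint_{\Omega_T}z\cdot\nabla v\dxt=\iint_{S_T}\sigma v\dH\dt
\end{equation}
for all $v\in C^\infty(\R^{n+1})$, and
\begin{equation}\label{dual2}
  m\le\iint_{S_T}\sigma g\dH\dt .
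\end{equation}
\end{lemma}

\begin{proof}
Equip $Y=L^1(\Omega_T,\R^n)\times L^1(S_T)$ with the sum of the two norms, and
put $b=(0,g)$ and $Av=(\nabla v,-v|_{S_T})$. Then \eqref{hyp} says that
$m\le\ell(v)+\|b+Av\|$. Replacing $v$ by $sv$, dividing by $s$ and letting
$s\to\infty$, we get $\ell(v)+\|Av\|\ge0$. Therefore
\[
  p(y)=\inf_{v\in C^\infty(\R^{n+1})}\big(\ell(v)+\|y+Av\|\big),\qquad y\in Y,
\]
is finite, with $-\|y\|\le p(y)\le\|y\|$. Since $\ell$ and $A$ are linear, $p$
is positively homogeneous and subadditive. In particular $sp(b)\le p(sb)$ for
all $s\in\R$, and the Hahn--Banach theorem provides a linear functional
$\Lambda\le p$ on $Y$ with $\Lambda(b)=p(b)$.

As $\Lambda\le\|\cdot\|$, the functional $\Lambda$ is given by integration
against a pair $(z,\sigma)$ with $|z|\le1$ and $|\sigma|\le1$ a.e. We have
$\Lambda(-Av)\le p(-Av)\le\ell(v)$ for every $v$. Applied to $v$ and $-v$, this
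gives $\ell(v)+\Lambda(Av)=0$, which is \eqref{dual1}. Finally,
$\Lambda(b)=p(b)\ge m$ is \eqref{dual2}.
\end{proof}

\subsection{From variational to weak solutions}\label{sec:hard}

Let $u$ be a variational solution with $\partial_tu\in L^2(\Omega_T)$. By
\eqref{affine} and \eqref{smooth}, the hypothesis \eqref{hyp} holds. Let $z$ and
$\sigma$ be given by Lemma~\ref{lem:duality}.

For $\psi\in C^\infty(\R^n)$, consider the integrable function
\[
  h_\psi(t)=\int_\Omega\big(\psi\,\partial_tu(t)+z(t)\cdot\nabla\psi\big)\dx
            -\int_{\partial\Omega}\sigma(t)\,\psi\dH .
\]
By \eqref{ell}, the identity \eqref{dual1} with $v(x,t)=\eta(t)\psi(x)$ reads
\[
  \int_0^T\eta\,h_\psi\dt+\eta(0)\int_\Omega\big(u(0)-u_o(0)\big)\psi\dx=0
  \qquad\text{for all }\eta\in C^\infty(\R).
\]
Taking $\eta\in C_0^\infty((0,T))$ gives $h_\psi=0$ a.e. Taking $\eta\equiv1$
then shows that the last integral vanishes for every $\psi$, so that
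$u(0)=u_o(0)$.

Polynomials with rational coefficients form a countable set that approximates
every $\psi$ in $C^1$ on compact sets. Hence, for a.e.\ $t$, we have
$h_\psi(t)=0$ for all $\psi$ simultaneously. Choosing first
$\psi\in C_0^\infty(\Omega)$, and then comparing with \eqref{green} for general
$\psi$, we obtain
\begin{equation}\label{slices}
  \Div z(t)=\partial_tu(t)\quad\text{and}\quad[z(t),\nu]=\sigma(t)
  \qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
In particular, $\Div z=\partial_tu$ as distributions in $\Omega_T$.

By \eqref{m}, \eqref{dual2}, \eqref{slices} and \eqref{mass},
\[
  \int_0^TE_t(u(t))\dt
  \le\iint_{S_T}\sigma g\dH\dt-\iint_{\Omega_T}u\,\partial_tu\dxt
  =\int_0^T(z(t),Du(t))_{u_o}(\overline\Omega)\dt .
\]
On the other hand, Lemma~\ref{lem:bound} gives
$(z(t),Du(t))_{u_o}(\overline\Omega)\le E_t(u(t))$ for a.e.\ $t$. The two
integrands therefore agree for a.e.\ $t$. This is \eqref{weak} for $v=u(t)$, and
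hence for all $v$. Thus $u$ is a weak solution, and Theorem~\ref{thm:main} is
proved.\hfill$\square$

\begin{remark}
The time derivative of $u$ was not used to derive \eqref{affine} or to construct
$z$ and $\sigma$. Consequently every variational solution satisfies
$\partial_tu=\Div z$ in the form \eqref{dual1}, together with the energy
inequality
\[
  \tfrac12\|u(T)\|_2^2+\int_0^TE_t(u(t))\dt
  \le\tfrac12\|u_o(0)\|_2^2+\iint_{S_T}\sigma g\dH\dt .
\]
For a theory of weak solutions without a time derivative, see \cite{El}.
\end{remark}

\end{document}
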